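\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{examp}[defi]{Example}

\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\vp}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fls}{\mathsf{f}}
\newcommand{\ro}{\mathrm{r}_1}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\lit}{lit}

\begin{document}

\begin{frontmatter}
\title{A short proof that XOR-constraints have no good CNF-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwynne and Kullmann showed that systems of XOR-constraints in general have no CNF-representations of polynomial size in which unit-clause propagation detects all inconsistent partial assignments. Their proof is a reduction to a lower bound for monotone circuits. We give a short proof from first principles.

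The hard systems come from the common zeros of random polynomials of low degree. These sets are sparse and locally independent, and yet any two of them share an odd number of points. One greedy counting argument, applied directly to unit-clause propagation, turns this into a super-polynomial lower bound. Sunflower lemmas and lifting theorems are not needed. The argument also covers representations of bounded asymmetric width.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Many problems given to SAT solvers, for instance in cryptanalysis, contain a system $F$ of linear equations over the two-element field. Such a system is easily turned into a short conjunctive normal form $F'$ with auxiliary variables. But the solver should also be able to use the information in $F'$. A minimal demand is that whenever a partial assignment to the original variables contradicts $F$, unit-clause propagation on $F'$ runs into a conflict. In this case $F'$ is called a \emph{UR-representation}. Every representation that maintains generalised arc consistency (GAC) by unit-clause propagation has this property.

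The main theorem of Gwynne and Kullmann \cite[Theorem 11.2]{GK} says that UR-representations of polynomial size do not exist in general. They translate unit-clause propagation into monotone circuits, translate monotone span programs into XOR-constraints, and then invoke the separation of these two models by Babai, G\'al and Wigderson \cite{BGW}. The combinatorial work is contained in that separation, which builds on Razborov's lower bound for perfect matching \cite{Raz}.

In this report we prove the theorem without relying on any other result. For systems of length $N$ we obtain the bound $2^{2^{\Omega(\sqrt{\log N})}}$. It exceeds the quasi-polynomial bound coming from \cite{BGW}, but is below the exponential bounds now available through heavier methods (see Subsection \ref{sec:related}).

\subsection{The idea of the proof}
\label{sec:idea}

Suppose we have a family of subsets $Z$ of a set $P$, any two of which share an odd number of points. Take a variable $v_p$ for every $p \in P$, and the equations $\bigoplus_{p \in Z} v_p = 1$. Then each $Z$ plays two roles. Setting the variables \emph{inside} $Z$ to $0$ is inconsistent. Setting the variables \emph{outside} $Z$ to $0$ is consistent, because the characteristic vector of $Z$ is a solution. Unit-clause propagation on a UR-representation has to tell these two situations apart.

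Now let $Z$ be random, and so sparse that any $i \le k$ given points lie in $Z$ with probability at most $(2k)^{-i}$. If the representation is short, then we can follow the propagation round by round, while keeping track only of sets of at most $k$ points. At the conflict we are left with one such set that is met by most $Z$. Sparseness rules this out.

Odd intersections and sparseness can be had together. Let $Z$ consist of the nonzero common zeros of $d$ random polynomials of degree at most $d$, without constant term, in $2d^2+1$ boolean variables. Then $P$ has only $2^{O(d^2)}$ points, while $k$ can be taken as $2^{d-1}$.

\subsection{Related work}
\label{sec:related}

The link between unit-clause propagation and monotone circuits is due to Bessiere et al.\ \cite{BKNW}, and was adapted to representations of boolean functions in \cite{GK}. Through this link, later lower bounds for monotone circuits give further proofs of the theorem, with bounds of the form $2^{N^{\Omega(1)}}$. G\"o\"os et al.\ \cite{GKRS} treat XOR-satisfiability by means of the lifting theorem of \cite{GGKS}. Cavalar et al.\ \cite{CGRSS} give a much shorter argument for perfect matching and for the odd-factor function of \cite{BGW}, which combines Razborov's approximation method with the robust sunflower lemma. Rao \cite{Rao} improves the bound for matching by a spread matching lemma.

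Closest to our choice of instances is \cite{CFMSY}, where the hard functions come from linear codes with large distance and dual distance. That proof uses the robust sunflower lemma together with Bazzi's theorem on bounded independence; an alternative based on estimates of higher moments is given in \cite{CFMSY2}. In \cite{CGRSS} and in the binary construction of \cite{CFMSY}, the rejected inputs have density about $1/2$, and the sunflower lemmas serve to handle this dense distribution.

Our counting argument is the symmetric form of the approximation method, developed by Haken \cite{Haken}, Jukna \cite{Jukna99}, Berg and Ulfberg \cite{BU}, and Harnik and Raz \cite{HR}; see also \cite[Chapter 9]{JuknaBook}. Lemma \ref{lem:switch} is a version of the monotone switching lemma, which \cite{HR} already combines with bounded independence, and Lemma \ref{lem:rules} is the resulting criterion, phrased for inference rules. The algebraic ingredients are classical too: interpolation and duality for Reed--Muller codes \cite[Chapter 13]{MS}, the latter being the binary case of the Chevalley--Warning argument. Our contribution is to use them for a linear system in which the \emph{same sparse} distribution supplies both the consistent and the inconsistent assignments, so that the elementary counting argument suffices. We are not aware of an earlier use of this construction for monotone lower bounds.

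\subsection{Overview}

Section \ref{sec:prelim} fixes notation. The hard systems are constructed in Section \ref{sec:hard}, and the counting argument is given in Section \ref{sec:rules}. Section \ref{sec:main} combines the two into the main result, Theorem \ref{thm:main}. It then extends the bound to asymmetric width (Theorem \ref{thm:width}), an extension which \cite[Corollary 11.3]{GK} derives from a separate simulation theorem. Section \ref{sec:open} concludes.

\section{Preliminaries}
\label{sec:prelim}

Our notation is that of \cite{GK}. A \emph{clause} is a finite set of literals without a complementary pair, and a \emph{clause-set} $G$ is a finite set of clauses. We write $\bot$ for the empty clause, $\ol{C} := \set{\ol{x} : x \in C}$, $\var(G)$ for the set of variables of $G$, and $\lit(G)$ for the set of literals over these variables. The length of $G$ is $\ell(G) := \sum_{C \in G} \abs{C}$.

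For a partial assignment $\vp$, the clause-set $\vp * G$ arises by deleting the satisfied clauses and the falsified literals. \emph{Unit-clause propagation} repeatedly sets the literal of a unit clause to $1$. We write $\ro(G) = \set{\bot}$ if this produces the empty clause.

An \emph{XOR-clause-set} $F$ is a system of linear equations over $\ZZ_2$, and $\ell(F)$ is the number of variable occurrences in it. (In \cite{GK} all right-hand sides are $0$. A right-hand side $1$ is expressed by complementing one variable, which leaves the length unchanged.)

\begin{defi}\label{def:rep}
A \textbf{CNF-representation} of an XOR-clause-set $F$ is a clause-set $F'$ with $\var(F) \sse \var(F')$ whose satisfying total assignments, restricted to $\var(F)$, are exactly the solutions of $F$. It is a \textbf{UR-representation} if $\ro(\vp * F') = \set{\bot}$ for every partial assignment $\vp$ to $\var(F)$ for which $\vp * F'$ is unsatisfiable.
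\end{defi}

\section{Sparse sets with odd intersections}
\label{sec:hard}

Fix $d \ge 1$, and let
\[
  k := 2^{d-1}, \qquad m := 2d^2+1, \qquad P := \ZZ_2^m \sm \set{0}.
\]
All polynomials are over $\ZZ_2$, in the variables $t_1,\dots,t_m$.

\begin{defi}\label{def:Z}
Choose $g_1,\dots,g_d$ independently and uniformly among the polynomials of degree at most $d$ with constant term $0$. The \textbf{random zero set} is
\[
  Z := \set{p \in P : g_1(p) = \dots = g_d(p) = 0}.
\]
Its possible values are called \textbf{zero sets}.
\end{defi}

\begin{lem}\label{lem:odd}
Any two zero sets, equal or not, share an odd number of points.
\end{lem}
\begin{proof}
Let the two sets be given by $g_1,\dots,g_d$ and $g_1',\dots,g_d'$, and put $h := \prod_i (1+g_i)(1+g_i')$. This polynomial has value $1$ exactly on their intersection and at the point $0$. Its degree is at most $2d^2 < m$, so each of its monomials misses a variable, and therefore sums to $0$ over $\ZZ_2^m$. Thus $h$ has value $1$ at an even number of points, one of which is $0$.
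\end{proof}

\begin{examp}
For $d=1$ the set $P$ is the Fano plane, and the zero sets are its seven lines and $P$ itself. Two of them share $1$, $3$ or $7$ points.
\end{examp}

\begin{lem}\label{lem:sparse}
The random zero set satisfies
\begin{equation}\label{eq:sparse}
  \Pr[T \sse Z] \le (2k)^{-\abs{T}} \quad \text{for all } T \sse P \text{ with } \abs{T} \le k.
\end{equation}
\end{lem}
\begin{proof}
We first show, by induction on $\abs{S}$, that on a set $S \sse \ZZ_2^m$ with $\abs{S} \le 2^e$ every function $f : S \to \ZZ_2$ agrees with a polynomial of degree at most $e$. For $\abs{S} \le 1$ take a constant. Otherwise some $t_i$ is not constant on $S$. So for one $\lambda \in \set{t_i, 1+t_i}$ the set $S_1 := \set{p \in S : \lambda(p) = 1}$ has $1 \le \abs{S_1} \le \abs{S}/2$. By induction there is $g$ of degree at most $e$ agreeing with $f$ on $S \sm S_1$, and $h$ of degree at most $e-1$ agreeing with $f+g$ on $S_1$. Then $g + \lambda h$ agrees with $f$ on $S$.

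Apply this to $S = T \cup \set{0}$ and $e = d$. We see that evaluation on $T$ maps the space from which the $g_i$ are drawn linearly \emph{onto} $\ZZ_2^T$. Hence each $g_i$ vanishes on $T$ with probability $2^{-\abs{T}}$, and all of them do so with probability $2^{-d\abs{T}} = (2k)^{-\abs{T}}$.
\end{proof}

Now take a variable $v_p$ for each $p \in P$, and consider the equations
\begin{equation}\label{eq:system}
  \bigoplus_{p \in Z} v_p = 1 \qquad \text{for all zero sets } Z.
\end{equation}
By Lemma \ref{lem:odd}, the characteristic vector of every zero set is a solution. A solvable linear system in $\abs{P}$ variables is equivalent to a subsystem of at most $\abs{P}$ equations.

\begin{defi}\label{def:Fd}
The XOR-clause-set $F_d$ is such a subsystem of \eqref{eq:system}.
\end{defi}

So $\ell(F_d) \le \abs{P}^2 < 4^m$. Every $v_p$ occurs in $F_d$, since $P$ itself is a zero set.

\section{A lower bound for rule systems}
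\label{sec:rules}

In this section $P$ may be any finite set, $k$ any positive integer, and $Z$ any random subset of $P$ satisfying \eqref{eq:sparse}. A subset of $P$ is \emph{small} if it has at most $k$ elements. For a family $\cH$ of small sets let
\[
  b(\cH) := \set{T \sse P : T \text{ is small and meets every member of } \cH}.
\]
Call $Z$ \emph{exceptional for $\cH$} if it meets every member of $\cH$, but contains no member of $b(\cH)$.

\begin{lem}\label{lem:switch}
For each family $\cH$ of small sets, $Z$ is exceptional for $\cH$ with probability at most $2^{-k}$.
\end{lem}
\begin{proof}
For every small $T \notin b(\cH)$ fix a member $H(T)$ of $\cH$ disjoint from $T$. Call a sequence $p_1,\dots,p_k$ \emph{greedy} if for each $i$ the set $T = \set{p_1,\dots,p_{i-1}}$ is not in $b(\cH)$ and $p_i \in H(T)$. There are at most $k^k$ greedy sequences, and each consists of $k$ different points. An exceptional $Z$ contains one of them: no subset $T$ of $Z$ is in $b(\cH)$, and $Z$ meets $H(T)$, so the next point can always be chosen in $Z$. By \eqref{eq:sparse} the probability is at most $k^k (2k)^{-k}$.
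\end{proof}

\begin{defi}\label{def:rules}
A \textbf{rule system} consists of a finite set $X$ of statements and a set $R$ of rules $(Y,x)$, where $Y \sse X$ and $x \in X$. Starting from a given set of statements, one \textbf{round} adds every $x$ for which there is a rule $(Y,x)$ with all of $Y$ already present. The statements obtained after some number of rounds are \textbf{derivable} from the given set.
\end{defi}

Clearly $\abs{X}$ rounds always suffice.

\begin{lem}\label{lem:rules}
Consider a rule system $(X,R)$ with statements $s_p$ for $p \in P$, and a statement $o$. Assume that for every possible value of $Z$:
\begin{itemize}
\item[(a)] $o$ is derivable from $\set{s_p : p \in Z}$;
\item[(b)] $o$ is not derivable from $\set{s_p : p \notin Z}$.
\end{itemize}
Then $\abs{X} \cdot (\abs{X} + \abs{R}) \ge 2^{k-1}$.
\end{lem}
\begin{proof}
Let $n := \abs{X}$. We define families of small sets, which do not depend on $Z$. Start with $\cD_0(x) := \set{\set{p} : s_p = x}$, and for $0 \le j < n$ put
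\[
  \cE_j(Y) := \bigcup_{y \in Y} b(\cD_j(y)), \qquad
  \cD_{j+1}(x) := \cD_j(x) \cup \bigcup_{(Y,x) \in R} b(\cE_j(Y)).
\]
Call $Z$ \emph{regular} if it is exceptional for none of the families $\cD_j(x)$ and $\cE_j(Y)$, where $j < n$, $x \in X$, and $Y$ is the premise set of a rule. These are at most $n(n+\abs{R})$ families. We claim that for regular $Z$, all $x \in X$ and all $j \le n$:
\begin{itemize}
\item[(i)] if $x$ is derivable from $\set{s_p : p \in Z}$ within $j$ rounds, then $Z$ \emph{contains some} member of $\cD_j(x)$;
\item[(ii)] if $x$ is not derivable from $\set{s_p : p \notin Z}$, then $Z$ \emph{meets every} member of $\cD_j(x)$.
\end{itemize}
Both hold for $j=0$, and we pass from $j$ to $j+1$.

For (i) we may assume that $x$ is added in round $j+1$, by a rule $(Y,x)$. For each $y \in Y$ the set $Z$ contains a member of $\cD_j(y)$, and so it meets every member of $b(\cD_j(y))$. Thus $Z$ meets every member of $\cE_j(Y)$. Being regular, it contains a member of $b(\cE_j(Y)) \sse \cD_{j+1}(x)$.

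For (ii) we only need to consider $T \in b(\cE_j(Y))$ for a rule $(Y,x)$. Since $x$ is not derivable, neither is some $y \in Y$, and so $Z$ meets every member of $\cD_j(y)$. Being regular, $Z$ contains a member of $b(\cD_j(y)) \sse \cE_j(Y)$. The set $T$ meets this member, and hence meets $Z$. The claim is proved.

If there is a regular $Z$ at all, then by (a) and (i) the family $\cD_n(o)$ has a member $T$. Fix it. By (b) and (ii), \emph{every} regular $Z$ meets $T$. By \eqref{eq:sparse} this has probability at most $\abs{T}/(2k) \le 1/2$. So in any case $Z$ fails to be regular with probability at least $1/2$, and Lemma \ref{lem:switch} gives $1/2 \le n(n+\abs{R}) \cdot 2^{-k}$.
\end{proof}

\section{The lower bounds for XOR-clause-sets}
\label{sec:main}

We return to the parameters of Section \ref{sec:hard}. For a zero set $Z$, let $\vp_Z$ be the partial assignment which sets $v_p$ to $0$ for all $p \in Z$. By \eqref{eq:system} and Lemma \ref{lem:odd}, every CNF-representation $F'$ of $F_d$ has the following two properties:
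\begin{itemize}
\item[(A)] $\vp_Z * F'$ is unsatisfiable;
\item[(B)] $F'$ has a satisfying total assignment $\psi_Z$ with $\psi_Z(v_p) = 0$ for all $p \notin Z$.
\end{itemize}
In particular $\bot \notin F'$, and so $F'$ has at most $\ell(F')$ clauses.

\subsection{Unit-clause propagation}

Let $\fls$ be a new symbol, false under every assignment. For a clause-set $G$, the rule system $U(G)$ has the statements $\lit(G) \cup \set{\fls}$ and the rules
\[
  \big(\, \ol{C \sm \set{x}},\ x \,\big) \qquad \text{for } C \in G \text{ and } x \in C \cup \set{\fls}.
\]
These rules express unit-clause propagation. If $\ro(\vp * G) = \set{\bot}$, then $\fls$ is derivable from the literals made true by $\vp$: each propagated literal is the conclusion of a rule, and the clause which becomes empty yields $\fls$.

\begin{thm}\label{thm:main}
For every $d \ge 2$ we have $\ell(F_d) < 4^{2d^2+1}$, while every UR-representation $F'$ of $F_d$ has
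\[
  \ell(F') \ge \tfrac{1}{6} \cdot 2^{2^{d-2}}.
\]
Hence no polynomial in $\ell(F)$ bounds the length of the shortest UR-representations of all XOR-clause-sets $F$.
\end{thm}
\begin{proof}
We apply Lemma \ref{lem:rules} to $U(F')$, with $s_p := \ol{v_p}$ and $o := \fls$. Condition (a) follows from (A) and the UR-property. For (b), note that $\psi_Z$ makes $s_p$ true for all $p \notin Z$, and that the rules preserve truth under $\psi_Z$. So $\fls$ is not derivable from these $s_p$.

There are at most $L := 2\ell(F')+1$ statements and at most $L$ rules. Thus $2L^2 \ge 2^{k-1}$, and $\ell(F') \ge L/3 \ge 2^{k/2}/6$, where $k/2 = 2^{d-2}$. Any polynomial in $\ell(F_d)$ is $2^{O(d^2)}$, and so it is smaller than this for large $d$.
\end{proof}

\subsection{Asymmetric width}

A \emph{$w$-refutation} is a resolution refutation in which every step has a parent clause of length at most $w$; see \cite{KB}. A satisfiable representation $F'$ of $F$ has \emph{relative asymmetric width} at most $w$ if every unsatisfiable $\vp * F'$, for $\vp$ a partial assignment to $\var(F)$, has a $w$-refutation. Only the rule system has to change in order to cover this case. We use the known idea of carrying out such refutations by repeated unit-clause propagation (compare \cite{Ku}).

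\begin{thm}\label{thm:width}
Let $w \ge 1$, and let $F'$ be a CNF-representation of $F_d$ of relative asymmetric width at most $w$. Then
\[
  (2\ell(F')+1)^{3w+2} \ge 2^{2^{d-1}-3}.
\]
So for no fixed $w$ do all XOR-clause-sets have such representations of polynomial length.
\end{thm}
\begin{proof}
Call a clause over $\var(F')$ \emph{narrow} if its length is at most $w$. The statements are the pairs $[E,x]$ with $E$ narrow and $x \in \lit(F') \cup \set{\fls}$. For every narrow $E$ we have the following rules:
\begin{enumerate}
\item for $x \in E$: derive $[E,\ol{x}]$ without premises;
\item for $C \in F'$ and $x \in C \cup \set{\fls}$: derive $[E,x]$ from all $[E,\ol{y}]$ with $y \in C \sm \set{x}$;
\item for narrow $C$ and $x \in C \cup \set{\fls}$: the same, with the extra premise $[C,\fls]$.
\end{enumerate}
Let $s_p := [\set{\ol{v_p}},\fls]$ and $o := [\bot,\fls]$. Read $[E,x]$ as ``$E$ or $x$''. Under $\psi_Z$ the rules preserve truth, the $s_p$ with $p \notin Z$ are true, and $o$ is false. This gives condition (b) of Lemma \ref{lem:rules}.

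For (a), let $G$ consist of $F'$ and all narrow $C$ for which $[C,\fls]$ is derivable from $\set{s_p : p \in Z}$. Write $G \vdash D$ if $\fls$ is derivable from $\ol{D}$ in $U(G)$. For narrow $E$, the three kinds of rules reproduce every derivation from $\ol{E}$ in $U(G)$. So $G \vdash E$ implies that $[E,\fls]$ is derivable, and hence that $E \in G$.

By (A) there is a $w$-refutation of $\vp_Z * F'$. We show by induction that $G \vdash D$ for each of its clauses $D$. An axiom has the form $D = C \sm \set{v_p : p \in Z}$ with $C \in F'$. The clauses $\set{\ol{v_p}}$ for $p \in Z$ belong to $G$, so all of $\ol{C}$ is derivable from $\ol{D}$, and then so is $\fls$. Next let $D$ be the resolvent of a narrow clause $C$ and a clause $D'$, with $x \in C$ and $\ol{x} \in D'$. By induction $G \vdash C$, so $C \in G$, and this clause derives $x$ from $\ol{D}$. Since $\ol{D'} \sse \ol{D} \cup \set{x}$ and $G \vdash D'$, we get $G \vdash D$. Finally $G \vdash \bot$ shows that $o$ is derivable.

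With $L := 2\ell(F')+1$ there are at most $L^w$ narrow clauses. So there are at most $L^{w+1}$ statements, and at most $L^{2w+1}$ rules of each kind. Lemma \ref{lem:rules} yields $4L^{3w+2} \ge 2^{k-1}$.
\end{proof}

\section{Conclusion and open problems}
\label{sec:open}

Two properties of random zero sets, odd intersections and sparseness, account for the non-existence of good representations of XOR-constraints. We add two remarks.

First, the choice of a subsystem in Definition \ref{def:Fd} can be avoided. Take instead the Reed--Muller parity checks $\bigoplus_{p \in P} h(p)\, v_p = h(0)$ for the multilinear monomials $h$ of degree at most $d^2$; their total length is at most $3^m$. By linearity they imply the same equation for $h = \prod_i (1+g_i)$, which is \eqref{eq:system}. The degree count of Lemma \ref{lem:odd} shows that the characteristic vectors of zero sets are solutions. So (A) and (B) hold, and both theorems apply to this explicit system.

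Second, the super-polynomial separation used in \cite{GK} is itself a consequence of our argument. The monotone function ``$F_d$ has a solution whose support lies in the input set'' is computed by a monotone span program of size $\abs{P}$. It accepts every zero set and rejects its complement. A monotone circuit is a rule system whose statements are its inputs and gates, so by Lemma \ref{lem:rules} it needs size $2^{\Omega(k)}$ to compute this function.

Our construction has $\abs{P} = k^{O(\log k)}$, and this is the only reason why the bound is not exponential. Is there a random subset of $k^{O(1)}$ points which satisfies \eqref{eq:sparse}, and any two of whose values share an odd number of points? If so, then the proof above gives a bound of $2^{N^{\Omega(1)}}$ without further changes.

\end{document}
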